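\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{The inverse Regge poles problem for smooth warped balls\\ and central potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borthwick, Boussaid and Daud\'e showed that the Regge poles at one energy
determine a warped ball that is unperturbed near its centre. We treat all smooth
warped balls, whose Jost functions may have infinite order. For the Dirichlet
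condition, the Regge poles can be prescribed almost freely and never determine
the ball. The poles for two boundary conditions leave at most two balls, and this
bound is attained. Three boundary conditions determine the ball. The method also
applies to Regge's scattering problem. At most two short-range central potentials,
smooth at the origin, have the same Regge poles at a given energy. A Gevrey or
generic potential is determined by its poles among all such potentials. No
residues are needed.
\end{abstract}

\section{Introduction}

\subsection{The two models and the inverse problem}

This paper asks how much of a rotationally symmetric medium can be recovered from
the positions of its Regge poles at a single energy. We consider two models.

The first is the warped ball of \cite{BBD}. Fix $n\geq3$ and an energy
$\lambda>0$. A \emph{smooth warped ball} is the closed unit ball of $\R^n$ with a
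metric
\[
g=c(r)^2(\mathrm{d}r^2+r^2\mathrm{d}\Omega^2),
\]
where $c$ is a positive radial function, smooth on the closed ball and normalised
by $c(1)=1$. Put $x=-\ln r$ and $f=rc$. Separation of variables in
$-\Delta_gu=\lambda u$, with $v=f^{\frac n2-1}u$, gives
\begin{equation}\label{eq:schro}
-v''+qv=-z^2v\quad(x>0),\qquad
q=\frac{(f^{\frac n2-1})''}{f^{\frac n2-1}}-\frac{(n-2)^2}{4}-\lambda f^2 .
\end{equation}
Here $z=\ell+\frac{n-2}{2}$ on spherical harmonics of degree $\ell$. We shall see
that $c\mapsto q$ is a bijection from the smooth warped balls onto
\[
\cQ=\{q(x)=e^{-2x}p(e^{-2x}) : p\in C^\infty([0,1],\R)\}.
\]

For $\Re z>0$, let $\psi(x,z)\sim e^{-zx}$ be the Jost solution of
\eqref{eq:schro}. The Jost function and the Weyl--Titchmarsh function are
\[
F(z)=\psi(0,z),\qquad m(z)=\psi'(0,z)/\psi(0,z).
\]
The Dirichlet-to-Neumann map acts on each harmonic as multiplication by
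$-m(z)+(\frac n2-1)f'(0)$. We shall see that $m$ extends meromorphically to $\C$
for every $q\in\cQ$. Throughout, zeros and poles are counted with multiplicity.

\begin{defi}
For $h\in\C\cup\{\infty\}$, the \textbf{Regge poles for the boundary condition
$h$} are the solutions of $m(z)=h$. We denote their set by $Z_h(q)$.
\end{defi}

The set $Z_\infty(q)$ belongs to the Dirichlet condition and is the set of Regge
poles of \cite{BBD}. For finite $h$, the set $Z_h(q)$ consists of the eigenvalues
and resonances of \eqref{eq:schro} with $v'(0)=hv(0)$. On the ball, this is the
Robin condition $\partial_{\mathbf n}u+(\frac{n-2}{2}H+h)u=0$, where $H$ is the mean
curvature of the boundary.

The second model is the one in which Regge introduced his poles \cite{Re,AR}. With
the energy normalised to $1$, it reads
\begin{equation}\label{eq:radial}
-\varphi''+\Big(\frac{\nu^2-\frac14}{r^2}+V(r)\Big)\varphi=\varphi,\qquad r>0 .
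\end{equation}
Let $\cV$ be the class of real potentials such that, for some $r_0>0$,
\[
rV(r)\in C^\infty([0,r_0]),\qquad V\in L^1(r_0,\infty).
\]
It contains the Yukawa potentials and all smooth short-range central potentials.
Write the regular solution $\varphi\sim r^{\nu+1/2}$ as
$\varphi=\alpha(\nu)f^++\beta(\nu)f^-$, where $f^\pm\sim e^{\pm ir}$ at infinity.
The function
\[
\sigma(\nu)=e^{i\pi(\nu+\frac12)}\alpha(\nu)/\beta(\nu)
\]
interpolates the eigenvalues of the scattering matrix. It too extends
meromorphically to $\C$, and its poles are the \textbf{Regge poles of $V$}.

In both models the question is: \emph{how many media have the same Regge poles?}

\subsection{Main results and plan of the proof}

Call a set with multiplicities \emph{admissible} if it is invariant under complex
conjugation and finite in each half-plane $\Re z\geq-R$. Our first result says
that the Dirichlet poles obey essentially no other constraint, and that they never
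determine the ball.

\begin{thm}\label{thm:one}
Let $q\in\cQ$. Then $Z_\infty(q)$ is admissible. Choose $R\geq0$ such that
$Z_\infty(q)\subset\{\Re z\leq R\}$, and let $Z$ be any admissible set that
coincides with $Z_\infty(q)$ in $\{\Re z\geq-R\}$. Then there is a family of
pairwise distinct smooth warped balls, indexed by $C_c^\infty((0,\infty),\R)$,
whose Dirichlet Regge poles are exactly $Z$.
\end{thm}

Taking $Z=Z_\infty(q)$, we see that every smooth warped ball, the Euclidean one
included, shares its Regge poles with an infinite-dimensional family. Taking $q=0$
and $R=0$, we see that a subset of $\{\Re z<0\}$ is the set of Regge poles of a
smooth warped ball if and only if it is admissible. In particular, the counting
function of the poles can grow arbitrarily fast.

A second boundary condition removes almost all of this freedom. Say that a smooth
function $P$ is \emph{moderate} if, for some $\rho_0>0$,
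\[
\liminf_{N\to\infty}\frac1N\ln\ln\big(3+\|P\|_{C^N([0,\rho_0])}\big)=0 .
\]
A ball is moderate if $p$ is, and $V\in\cV$ is moderate if $rV$ is. Functions that
are analytic or Gevrey near $0$ are moderate. So is a residual subset of
$C^\infty([0,\rho_0])$: for each $j$, the condition that the above quotient be less
than $1/j$ for some $N\geq j$ is open and holds for all polynomials.

\begin{thm}\label{thm:two}
Let $h_1,h_2,h_3\in\C\cup\{\infty\}$ be distinct.
\begin{enumerate}
\item At most two smooth warped balls have given sets $Z_{h_1}$ and $Z_{h_2}$. A
moderate ball shares these two sets with no other smooth warped ball.
\item The sets $Z_{h_1},Z_{h_2},Z_{h_3}$ determine a smooth warped ball.
\item There are two distinct smooth warped balls with the same $Z_\infty$ and the
same $Z_0$.
\end{enumerate}
\end{thm}

Since $Z_{\bar h}=\overline{Z_h}$, a single non-real boundary condition counts as
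two. The radiation condition in \eqref{eq:radial} behaves in the same way.

\begin{thm}\label{thm:scat}
At most two potentials of $\cV$ have the same Regge poles. A moderate potential is
determined by its Regge poles among all potentials of $\cV$.
\end{thm}

\begin{rema}
The scattering matrix at one energy does not determine a potential of $\cV$: there
are transparent radial Schwartz potentials in the plane \cite{GN}. The Regge poles
do detect them. Indeed $V=0$ is moderate and has $\sigma\equiv1$, so every non-zero
$V\in\cV$ has a Regge pole. We do not know whether the bound two is attained in
Theorem~\ref{thm:scat}. All our statements compare rotationally symmetric media
only.
\end{rema}

The proofs are organised as follows.
\begin{itemize}
\item \textbf{Step 1}: We continue the Jost functions to $\C$. Smoothness at the
centre gives no bound on their growth, but it confines their poles to an
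arithmetic progression.
\item \textbf{Step 2}: We show that Marchenko's inversion preserves smoothness at
the centre. This allows us to construct balls from their Jost functions.
\item \textbf{Step 3}: The Wronskian of the solutions with angular momenta $z$ and
$-z$ is the same for all media. When poles are shared, this gives a linear relation
between functions with few zeros and poles, to which Borel's theorem applies.
\end{itemize}

\subsection{Comments on earlier work}

The closest work is \cite{BBD}. There, the Dirichlet poles and two boundary values
determine $c$ when $c=1$ near the centre, and little regularity is needed
elsewhere. The Jost function then has order one and is recovered from its zeros by
Hadamard's theorem. The same mechanism underlies the inverse resonance problem for
compactly supported potentials \cite{BKW,Ko,MSW}; see \cite{BG,Sh} for recent
results. As far as we know, the existing uniqueness theorems from resonances alone
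all rest on a growth bound of this kind.

For \eqref{eq:radial}, Loeffel \cite{Lo} proved that the whole function $\sigma$
determines $V$. Desai and Newton \cite{DeN} expressed the scattering matrix of
Yukawa-type potentials as a product over Regge poles. Daud\'e and Nicoleau
\cite{DN} localised the poles in $\Re\nu>0$, and proved that non-zero
super-exponentially decreasing potentials have infinitely many.

Step 3 borrows from the theory of shared values of P\'olya and Nevanlinna
\cite{Ne,YY}. The determinant in the proof of Proposition~\ref{prop:pairs} is the
classical device for bounding the number of meromorphic functions that share three
values. The functions \eqref{eq:twins} have the form that arises for entire
functions with the same zero-one set \cite{RY,Oz}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} relates $c$ to $q$ and gathers the tools that we use.
Section~\ref{sec:jost} carries out Steps 1 and 2. The three theorems are proved in
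Section~\ref{sec:inverse}.

\section{Preliminary results}\label{sec:prelim}

For a function $A$ of a complex variable we write $A^*(z)=A(-z)$; no complex
conjugation is involved. We call $A$ \emph{real} if $A(\bar z)=\overline{A(z)}$.

\subsection{The relationship between $c$ and $q$}

\begin{lemm}\label{lem:bij}
The map $c\mapsto q$ is a bijection from the smooth warped balls onto $\cQ$.
\end{lemm}

\begin{proof}
Put $w=c^{\frac{n-2}{2}}$ and $s=\frac4{n-2}$, and let $\Delta$ be the Euclidean
Laplacian. Since $\partial_x=-r\partial_r$, we have $q=r^2(\Delta w/w-\lambda w^s)$.
Smooth radial functions are smooth functions of $r^2$, so $q\in\cQ$.

Conversely, given $p$, we need a unique positive solution of
\[
\Delta w=p(r^2)w+\lambda w^{1+s},\qquad w|_{r=1}=1 .
\]
Zero is a subsolution. Since $\lambda>0$, a large constant is a supersolution.
Monotone iteration gives a radial solution $w\geq0$. It is positive by the strong
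maximum principle, and smooth by elliptic regularity. If $w_1,w_2$ are two positive
solutions, then
\[
\operatorname{div}\big(w_2^2\nabla(w_1/w_2)\big)=\lambda w_1w_2(w_1^s-w_2^s).
\]
So $w_1/w_2$ has no interior maximum greater than $1$. By symmetry, $w_1=w_2$.
\end{proof}

By the Borg--Marchenko theorem \cite{Be}, $m$ determines $q$. It therefore
determines the ball.

\subsection{A few facts from value distribution theory}

We use Nevanlinna's notation $T(r,\cdot)$ and $N(r,\cdot)$. Let $\cU$ be the
multiplicative group of non-zero meromorphic functions on $\C$ whose number of
zeros and poles in $|z|\leq r$ grows at most polynomially. Each $u\in\cU$ can be
written $u=u_0e^g$, with $u_0$ of finite order and $g$ entire, and $g$ is unique up
to a polynomial. Let $[u]$ be the class of $g$ in the vector space of entire
functions modulo polynomials. Then $[uv]=[u]+[v]$, and $[u]=0$ exactly when $u$ has
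finite order.

We need Borel's theorem in the following form.

\begin{lemm}\label{lem:borel}
Suppose that $u_1+\dots+u_k=0$ with all $u_i\in\cU$. Then the terms in any given
class $[\,\cdot\,]$ have sum zero.
\end{lemm}

\begin{proof}
Let $v_1,\dots,v_l$ be linearly independent meromorphic functions with sum $1$, and
put $T(r)=\max_iT(r,v_i)$. Nevanlinna's theorem (\cite{Ne}, \cite[Chapter 1]{YY})
gives
\[
T(r)\leq C\sum_i\big(N(r,v_i)+N(r,1/v_i)\big)+o(T(r))+O(\ln r)
\]
outside a set of $r$ of finite measure. If the $v_i$ belong to $\cU$, they
therefore have finite order.

Take a minimal linearly dependent subfamily of $(u_i)$ and divide its relation by
one of the terms. By the above, the subfamily lies in a single class. Now choose,
among the $u_i$ of each class, a basis of their span. The union of these bases has
no minimal dependent subfamily, so it is independent. The spans of the different
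classes are thus in direct sum.
\end{proof}

\begin{lemm}\label{lem:half}
Let $\delta$ be entire. Suppose that $e^\delta=X/Y$ on $\Re z\geq-\frac14$, where $X$
and $Y$ are holomorphic and bounded by $e^{C(1+|z|^2)}$. Then $\delta$ is
polynomially bounded on $\Re z\geq0$.
\end{lemm}

\begin{proof}
Fix $z_0\in[1,2]$ with $Y(z_0)\neq0$. For $R\geq2$, let $\omega$ be the harmonic
measure at $z_0$ of the disc $D(R,R+\frac14)$. Since $\ln|Y|$ is subharmonic,
\[
\int\ln^-|Y|\dd\omega\leq\int\ln^+|Y|\dd\omega-\ln|Y(z_0)|\leq CR^2 .
\]
We have $(\Re\delta)^+\leq\ln^+|X|+\ln^-|Y|$ and
$\int\Re\delta\dd\omega=\Re\delta(z_0)$. Hence $\int|\Re\delta|\dd\omega\leq CR^2$.
The density of $\omega$ with respect to normalised arclength is at least $c/R$, so
the mean of $|\Re\delta|$ on the circle is $O(R^3)$. Schwarz's formula now gives
$|\delta'|\leq CR^4$ on $D(R,R+\frac18)$. A point $z$ with $\Re z\geq0$ lies in this
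disc when $R=2+4|z|^2$. So $\delta'$, and hence $\delta$, is polynomially bounded
on $\Re z\geq0$.
\end{proof}

\subsection{The Marchenko equation}\label{sec:march}

We recall results from \cite[Chapter 3]{Ma}. Let $q$ be real with
$\int_0^\infty x|q|<\infty$. Apart from possibly $0$, the zeros of $F$ in
$\Re z\geq0$ are finitely many simple positive zeros $\alpha_1,\dots,\alpha_J$. The
\emph{scattering data} are these zeros, the constants
$\gamma_j=\|\psi(\cdot,\alpha_j)\|^{-2}$, and the function $S=F^*/F$ on $i\R$. With a
dot denoting $\partial_z$,
\begin{equation}\label{eq:norming}
\gamma_j=\frac{2\alpha_j}{\psi'(0,\alpha_j)\dot F(\alpha_j)} .
\end{equation}
Put
\[
\Phi_S(t)=\frac1{2\pi i}\int_{i\R}(1-S(z))e^{-zt}\dd z,\qquad
\Phi(t)=\Phi_S(t)+\sum_j\gamma_je^{-\alpha_jt}.
\]
Marchenko's characterisation \cite[Theorem 3.3.3]{Ma} states that a function $S$,
distinct numbers $\alpha_j>0$ and numbers $\gamma_j>0$ are the data of such a
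potential if and only if:
\begin{itemize}
\item[(I)] $S$ is continuous, $S^*=\overline S=1/S$, and $S\to1$ at infinity; $\Phi_S$
is the sum of an $L^1$ function and a bounded $L^2$ function on $\R$; and $\Phi_S$ is
differentiable on $(0,\infty)$ with $\int_0^\infty t|\Phi_S'|<\infty$;
\item[(II)] $J=\frac1{2\pi}\big(\arg S(i\infty)-\arg S(0)\big)-\frac14(1-S(0))$.
\end{itemize}
The potential is $q=-2\frac{\mathrm d}{\mathrm dx}K(x,x)$, where the kernel $K$ of the
transformation operator solves
\begin{equation}\label{eq:march}
K(x,y)+\Phi(x+y)+\int_x^\infty K(x,t)\Phi(t+y)\dd t=0,\qquad y\geq x .
\end{equation}
Regard $K$ and $\Phi(x+y)$ as compact integral operators on $L^2(x_0,\infty)$, where
$x_0\geq0$. By \eqref{eq:march}, the self-adjoint operator
$(I+K)(I+\Phi)(I+K^T)-I$ has a triangular kernel, so it vanishes. In particular
$I+\Phi$ is invertible.

\section{Jost functions and Regge poles}\label{sec:jost}

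\subsection{Continuation in the angular momentum}

Near the centre, both models reduce to
\begin{equation}\label{eq:model}
Ly:=\rho y''+(z+1)y'-P(\rho)y=0,\qquad P\in C^\infty([0,\rho_0]),\quad\rho_0\leq1 .
\end{equation}
For the ball, $\rho=e^{-2x}$, $\psi=e^{-zx}y$ and $P=p/4$. For \eqref{eq:radial},
$\rho=r$, $z=2\nu$, $\varphi=r^{\nu+1/2}y$ and $P=rV-r$. When $\Re z>0$, let
$y(\rho,z)$ be the unique solution that tends to $1$ as $\rho\to0$. We continue it
by Hadamard's ansatz. Write $(z+1)_j=(z+1)\cdots(z+j)$.

\begin{lemm}\label{lem:cont}
There are smooth functions $U_0=1,U_1,U_2,\dots$ such that, for every $N\geq1$,
\begin{equation}\label{eq:had}
y(\rho,z)=\sum_{j=0}^N\frac{\rho^jU_j(\rho)}{(z+1)_j}+\frac{\eta_N(\rho,z)}{(z+1)_N},
\qquad|\eta_N|+|\partial_\rho\eta_N|\leq C_N\rho^N,
\end{equation}
where $\eta_N$ is holomorphic in $\Re z>-N$ and the bound is uniform there. Put
$M_N=4^N(2+\|P\|_{C^{2N}})$. Then $C_N$ and the norms $\|U_j\|_{C^1}$, $j\leq N$, are
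at most $CM_N^{N+1}$, with $C$ independent of $N$.
\end{lemm}

\begin{proof}
Let $D_j=\rho\partial_\rho^2+(j+1)\partial_\rho-P$. Then
\[
L(\rho^jU)=(z+j)\rho^{j-1}(jU+\rho U')+\rho^jD_jU .
\]
Define $U_j(\rho)=-\int_0^1s^{j-1}(D_{j-1}U_{j-1})(s\rho)\dd s$, so that
$jU_j+\rho U_j'=-D_{j-1}U_{j-1}$. When $L$ is applied to the sum in \eqref{eq:had},
the terms telescope and leave $\rho^ND_NU_N/(z+1)_N$. It is thus enough to solve
\[
\eta_N(\rho)=\int_0^\rho\!\int_0^1s^z
\Big((P\eta_N)(st)-(st)^N(D_NU_N)(st)\Big)\dd s\dd t .
\]
For $\Re z>-N$ we have $|s^z(st)^N|\leq t^N$. So Picard iteration for
$\rho^{-N}\eta_N$ converges uniformly in $z$, to a limit bounded by
$e^{\|P\|_\infty}\|D_NU_N\|_\infty$. The equation then bounds
$\rho^{-N}\partial_\rho\eta_N$ by $C\|D_NU_N\|_\infty$.

Finally, let $1\leq j\leq N+1$ and $k=2(N+1-j)$. Then
\[
\|U_j\|_{C^k}\leq\|D_{j-1}U_{j-1}\|_{C^k}
\leq(1+k+j+2^k\|P\|_{C^k})\|U_{j-1}\|_{C^{k+2}}\leq M_N\|U_{j-1}\|_{C^{k+2}} .
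\]
The last assertion follows by induction on $j$.
\end{proof}

Hence $y$ is meromorphic in $z\in\C$, with at most simple poles at $-1,-2,\dots$

\subsection{Jost pairs}

Let $\cA$ be the multiplicative group of meromorphic functions on $\C$ that have
an asymptotic expansion $1+\sum_{j\geq1}a_jz^{-j}$ as $z\to\infty$, uniformly in
each half-plane $\Re z\geq-R$. For $q\in\cQ$, Lemma~\ref{lem:cont} shows that
$F\in\cA$, and that in each such half-plane
\begin{equation}\label{eq:masym}
m(z)=-z+O(1/z).
\end{equation}
Since $m$ is real, $Z_\infty(q)$ is admissible. Evaluating the Wronskian of
$\psi(\cdot,z)$ and $\psi(\cdot,-z)$ at $x=+\infty$ gives
\begin{equation}\label{eq:wr}
F(z)\psi'(0,-z)-\psi'(0,z)F(-z)=2z,\qquad\text{that is}\qquad
m^*-m=\frac{2z}{FF^*}.
\end{equation}
In particular, a zero of $F$ at the origin is simple.

The next definition collects what the uniqueness proofs use.

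\begin{defi}
A \textbf{Jost pair} is a pair $(F,G)$ of meromorphic functions on $\C$ such that:
\begin{itemize}
\item[(J1)] $F$ and $G$ have no common zero, and their poles are simple and lie in
$\{-\frac12,-1,-\frac32,\dots\}$;
\item[(J2)] $FG^*-GF^*=\kappa z$ for some constant $\kappa\neq0$;
\item[(J3)] $|F|+|G|\leq e^{C(1+|z|^2)}$ on $\Re z\geq-\frac14$.
\end{itemize}
The pair is \textbf{moderate} if
$\liminf_{r\to\infty}r^{-1}\ln^+\big(T(r,F)+T(r,G)\big)=0$.
\end{defi}

Put $F_h(z)=\psi'(0,z)-h\psi(0,z)$ for $h\in\C$, and $F_\infty=F$.

\begin{lemm}\label{lem:pairs}
If $q\in\cQ$ and $h_1\neq h_2$, then $(F_{h_1},F_{h_2})$ is a Jost pair, and $\kappa$
depends only on $h_1,h_2$. If $V\in\cV$, then $(\beta,\alpha)$ is a Jost pair. The
pair is moderate when the ball, or the potential, is moderate.
\end{lemm}

\begin{proof}
For the ball, (J2) follows from \eqref{eq:wr}. For \eqref{eq:radial}, the Volterra
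equation at infinity shows that $f^\pm(r,\nu)$ and $\partial_rf^\pm(r,\nu)$ are even
entire functions of $\nu$, bounded by $e^{C(1+|\nu|^2)}$ for fixed $r>0$
\cite{Lo,DN}. The Wronskian of $f^+,f^-$ is $-2i$, and that of
$\varphi(\cdot,\nu),\varphi(\cdot,-\nu)$ is $-2\nu$. Hence
$\beta\alpha^*-\alpha\beta^*=i\nu$.

In both models, the two functions are linear combinations of $y$ and
$\partial_\rho y$ at $\rho_0$, with entire coefficients bounded by
$e^{C(1+|z|^2)}$. Lemma~\ref{lem:cont} gives (J3) and the statement on poles. A
common zero with $\Re z\geq0$ would force $y(\cdot,z)\equiv0$, although $y(0,z)=1$.
A common zero with $\Re z<0$ would contradict (J2).

Lastly, multiply $F$ and $G$ by the polynomial denominator of the remainder in
\eqref{eq:had}. On the disc of radius $N/4$, the products are holomorphic and
bounded by $\exp(CN\ln M_N)$, and the reciprocal of the polynomial has
characteristic $O(N\ln N)$. So $T(N/4,F)+T(N/4,G)\leq CN\ln M_N$. If $P$ is
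moderate, this is $e^{o(N)}$ along a subsequence.
\end{proof}

In the scattering model, the following rough bound replaces \eqref{eq:masym}.

\begin{lemm}\label{lem:phase}
Let $V,\tilde V\in\cV$. For $\nu>0$ we have
$\tilde\sigma(\nu)/\sigma(\nu)=e^{i\vartheta(\nu)}$, where $\vartheta$ is real,
continuous, and $O(\sqrt\nu)$ as $\nu\to+\infty$.
\end{lemm}

\begin{proof}
Let $Q=1-(\nu^2-\frac14)r^{-2}$, and let $\theta=\arg(\varphi'+i\varphi)$ with
$\theta(0^+)=0$. Then $\theta'=\cos^2\theta+(Q-V)\sin^2\theta$. So
$\Theta(\nu)=\lim_{r\to\infty}(\theta-r)$ exists and is continuous in $\nu>0$. We
have $\varphi'+i\varphi=2i\alpha e^{ir}+o(1)$ and $\beta=\bar\alpha$, whence
$\alpha/\beta=-e^{2i\Theta}$. We take $\vartheta=2(\tilde\Theta-\Theta)$.

Put $\varepsilon=\nu^{-1/2}$ and $k=\max(\varepsilon^2,Q)^{1/2}$. The angle
$\theta_k=\arg(\varphi'+ik\varphi)$ is positive, differs from $\theta$ by less than
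$\pi$, and satisfies
\[
\theta_k'=k\cos^2\theta_k+\frac{Q-V}{k}\sin^2\theta_k
+\frac{k'}{k}\sin\theta_k\cos\theta_k .
\]
Let $\nu$ be large, and define $r_\nu\leq2\nu$ by $Q(r_\nu)=\varepsilon^2$. On
$(0,r_0]$ we have $Q-V<0$, so $\varphi,\varphi'>0$ and $\theta_k(r_0)<\pi/2$. On
$[r_0,r_\nu]$ we have $\theta_k'\leq\varepsilon+|V|/\varepsilon$, so
$\theta_k(r_\nu)=O(\sqrt\nu)$. On $[r_\nu,\infty)$ we have
$|\theta_k'-k|\leq|V|/\varepsilon+k'/k$. Therefore
\[
\theta(r)=\int_{r_\nu}^rk+O(\sqrt\nu),\qquad\text{uniformly in } r\geq r_\nu .
\]
The integral does not depend on $V$, which proves the lemma.
\end{proof}

\subsection{Balls with a prescribed Jost function}

\begin{prop}\label{prop:synth}
Let $F\in\cA$ be real, with no poles other than simple poles at negative integers.
Suppose that its zeros in $\Re z\geq0$ are real and simple. Let $\alpha_j$ be the
positive zeros and let $\gamma_j>0$. Assume that
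\begin{equation}\label{eq:compat}
\gamma_j=-\frac{F(-\alpha_j)}{\dot F(\alpha_j)}\ \text{ if }\alpha_j\notin\N,
\qquad F\text{ is regular at }-\alpha_j\ \text{ if }\alpha_j\in\N .
\end{equation}
Then some $q\in\cQ$ has Jost function $F$ and constants $\gamma_j$. Conversely, all
these conditions hold for every $q\in\cQ$.
\end{prop}

\begin{proof}
For the converse, only \eqref{eq:compat} remains to be checked. If
$\alpha_j\notin\N$, evaluate \eqref{eq:wr} at $\alpha_j$ and use \eqref{eq:norming}.
If $\alpha_j\in\N$, then $F(z)\psi'(0,-z)$ is regular at $\alpha_j$ and
$\psi'(0,\alpha_j)\neq0$. So $F(-z)$ is regular there, by \eqref{eq:wr}.

Now let $F$ be given and put $S=F^*/F$. For every $k$, we have at infinity in each
vertical strip
\[
1-S(z)=\sum_{j=1}^{k+1}\frac{b_j}{(z+1)^j}+O(|z|^{-k-2}).
\]
The rational terms contribute to $\Phi_S$ an integrable function that vanishes for
$t>0$. The remainder contributes a bounded $L^2$ function of class $C^k$. Thus
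$\Phi_S|_{t>0}$ extends smoothly to $[0,\infty)$. Moving the contour to a line
$\Re z=R$ free of poles, we obtain
\[
\Phi_S(t)=\sum_{0<\Re a<R}(\operatorname{res}_aS)\,e^{-at}+O(e^{-Rt}),\qquad t>0,
\]
and this expansion may be differentiated any number of times. The poles of $S$ that
occur are simple, and lie among the positive integers and the $\alpha_j$. Condition
(I) follows, and (II) is the argument principle for $F$ in $\Re z\geq0$. So there is
a potential $q$ with these scattering data.

By \eqref{eq:compat}, the terms $\gamma_je^{-\alpha_jt}$ of $\Phi$ cancel all the
non-integer exponents above. Hence $\Phi(t)=e^{-t}\phi(e^{-t})$ with
$\phi\in C^\infty([0,1])$. On $L^2(0,\infty)$, let $T_\rho$ be the operator with
kernel $\rho e^{-s-s'}\phi(\rho e^{-s-s'})$, and let
$b_\rho(s)=e^{-s}\phi(\rho e^{-s})$. Both depend smoothly on $\rho\in[0,1]$. The
operator $I+T_\rho$ is invertible: for $\rho=e^{-2x}$ this was shown in
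Section~\ref{sec:march}, and $T_0=0$. Equation \eqref{eq:march} gives
\[
K(x,x)=-\rho\phi(\rho)+\rho^2\big\langle(I+T_\rho)^{-1}b_\rho,b_\rho\big\rangle,
\qquad\rho=e^{-2x}.
\]
This is smooth in $\rho\in[0,1]$, so $q=4\rho\,\partial_\rho K(x,x)\in\cQ$.

Let $F_q$ be the Jost function of $q$. It has the same zeros as $F$ in $\Re z\geq0$,
since each of them vanishes at $0$ exactly when $S(0)=-1$. The quotient $F_q/F$ is
even, is holomorphic in $\Re z\geq0$, and tends to $1$ there. By Liouville's
theorem, $F_q=F$.
\end{proof}

\section{Solving the inverse problem}\label{sec:inverse}

\subsection{One boundary condition}

We first prove a Weierstrass theorem for the class $\cA$.

\begin{lemm}\label{lem:weier}
Let $Z_+$ and $Z_-$ be admissible. There is a real $W\in\cA$ with divisor
$Z_+-Z_-$.
\end{lemm}

\begin{proof}
Take a real $\chi\in C_c^\infty(1,2)$ with integral $1$, and let
$\hat\chi(w)=\int\chi(t)e^{-wt}\dd t$. For $w\notin(-\infty,0]$, put
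\[
E(w)=\exp\Big(-\int_0^\infty\frac{\hat\chi(w+s)}{w+s}\dd s\Big).
\]
Then $E'/E=\hat\chi(w)/w$. So $E$ extends to a real entire function whose only zero
is a simple zero at the origin. Moreover $\ln E(w)=O(|w|^{-k})$ for every $k$, as
$w\to\infty$ in any right half-plane.

List the points of $Z_+$ as $a_1,a_2,\dots$ Choose $T_j>0$ so large that
\[
|\ln E(T_j(z-a_j))|\leq2^{-j}(1+|z|)^{-j}\qquad\text{for }\Re z\geq\Re a_j+1,
\]
using the same value for the two points of a conjugate pair. In a given right
half-plane, this bound holds for all but finitely many $j$. So
$\prod_jE(T_j(z-a_j))$ is a real entire function in $\cA$ with zeros $Z_+$. Divide
it by the corresponding product for $Z_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Admissibility was proved after \eqref{eq:masym}. By Lemma~\ref{lem:weier}, there is
a real $W\in\cA$ with no zero or pole in $\Re z\geq-R$, such that $WF$ has divisor
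$Z$ in $\Re z<-R$. Note that $W>0$ on $[-R,\infty)$. Put
\[
\tilde F=WF,\qquad\tilde\gamma_j=\gamma_j\,W(-\alpha_j)/W(\alpha_j)>0 .
\]
These satisfy the hypotheses of Proposition~\ref{prop:synth}, because $F$ and the
$\gamma_j$ do. Let $\tilde q\in\cQ$ be the resulting potential.

In $\Re z\geq0$, the poles of both $m$ and $\tilde m$ are the zeros of $F$. By
\eqref{eq:norming}, the residue of $m$ at $\alpha_j$ is
$2\alpha_j/(\gamma_j\dot F(\alpha_j)^2)$. That of $\tilde m$ is the same number
divided by $W(\alpha_j)W(-\alpha_j)$. By \eqref{eq:wr},
\[
\tilde m^*-\frac{m^*}{WW^*}=\tilde m-\frac{m}{WW^*},
\]
and the right side is holomorphic in $0<\Re z\leq R$. So $m$ and $\tilde m$ have the
same poles in $-R\leq\Re z<0$. Finally, \eqref{eq:wr} shows that the poles of
$\tilde m$ in $\Re z<-R$ are the zeros of $\tilde F$. Hence $Z_\infty(\tilde q)=Z$.

For any real $\chi\in C_c^\infty(0,\infty)$ we may replace $W$ by $We^{\hat\chi}$.
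Distinct $\chi$ give distinct Jost functions, and hence distinct balls.
\end{proof}

\begin{rema}
Uniqueness already fails for analytic $p$. Fix $a\in(0,1)$. For each integer
$j\geq1$, let $T_j(x)=j\tanh(jx+\tau_j)$ with $T_j(0)=a$. The Bargmann potential
$-2T_j'\in\cQ$ has $\psi=e^{-zx}(z+T_j)/(z+j)$ and $m=-z+(j^2-a^2)/(z+a)$. All these
balls have the single Regge pole $-a$.
\end{rema}

\subsection{Two boundary conditions}

Let $(F,G)$ and $(\tilde F,\tilde G)$ be Jost pairs whose quotients $\mu=G/F$ and
$\tilde\mu=\tilde G/\tilde F$ have the same zeros and the same poles. Then
$\tilde\mu=e^\delta\mu$ with $\delta$ entire. We record two facts.
\begin{itemize}
\item[(a)] The zeros and poles of $\tilde F/F$ and $\tilde G/G$ are simple and lie in
$\frac12\Z$. Indeed, at each point, the order of $F$ is the order of the pole of
$\mu$ plus $\min(\operatorname{ord}F,\operatorname{ord}G)$. By (J1), this minimum is
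$0$, except that it may be $-1$ on $\frac12\Z$.
\item[(b)] By (J3) and Lemma~\ref{lem:half}, $\delta$ is polynomially bounded on
$\Re z\geq0$. So, by Liouville's theorem, if $\delta-\delta^*$ is a polynomial then
so is $\delta$.
\end{itemize}

\begin{prop}\label{prop:pairs}
Let $(F_j,G_j)$, $j=0,1,2$, be Jost pairs whose quotients $\mu_j$ have the same zeros
and the same poles.
\begin{enumerate}
\item For some $i\neq j$, $\mu_i/\mu_j$ is the exponential of a polynomial.
\item If $(F_0,G_0)$ is moderate, then $\mu_1/\mu_0$ is the exponential of a
polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\mu_j=e^{\delta_j}\mu_0$ and put $u_j=F_jG_j^*/(\kappa_jz)$. Then (J2) reads
$u_j+u_j^*=1$. By (a), $a_j=u_j/u_0$ has $O(r)$ zeros and poles in $|z|\leq r$. Since
$u_j^*/u_j=-\mu_j/\mu_j^*$, we have
\begin{equation}\label{eq:odd}
a_j^*/a_j=e^{\delta_j-\delta_j^*}.
\end{equation}

1. The three equations $a_ju_0+a_j^*u_0^*=1$ show that the matrix with rows
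$(a_j,a_j^*,1)$ is singular. Its determinant is
\[
(a_0a_1^*-a_0^*a_1)+(a_1a_2^*-a_1^*a_2)+(a_2a_0^*-a_2^*a_0)=0 .
\]
Put $w_{ij}=[a_ia_j^*]-[a_i^*a_j]$, so that $w_{01}+w_{12}+w_{20}=0$.

Suppose that none of these three classes is zero. In each bracket, the two classes
are then distinct and are exchanged by the involution $*$. By Lemma~\ref{lem:borel},
every class that occurs among the six terms occurs at least twice. So each bracket
has the same unordered pair of classes as another bracket. As there are three
brackets, all three have the same pair. Then $w_{12}=\pm w_{01}$ and
$w_{20}=\pm w_{01}$, so an odd multiple of $w_{01}$ vanishes. This is a
contradiction.

Hence some $w_{ij}$ is zero. Put $\delta=\delta_j-\delta_i$. By \eqref{eq:odd},
$\delta-\delta^*$ is a polynomial, and by (b) so is $\delta$.

2. Put $T(r)=T(r,F_0)+T(r,G_0)+r$. We have $u_1=a_1u_0$ and
$u_1-1=a_1^*(u_0-1)$. So the counting functions of the zeros, the poles and the
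$1$-points of $u_1$ are all $O(T(r))$. Nevanlinna's second main theorem gives
$T(r,u_1)=O(T(r))$ outside a set of finite measure. By monotonicity,
$T(r,u_1)=O(T(2r))$ for all large $r$. By \eqref{eq:odd}, the same bound holds for
$e^{\delta_1-\delta_1^*}$. Schwarz's formula then gives
\[
\max_{|z|\leq r}|\delta_1-\delta_1^*|=O(T(4r)).
\]
By (b) and moderation, $\max_{|z|\leq r}|\delta_1|\leq e^{o(r)}$ along a sequence
$r\to\infty$. For some $d$, the function $\delta_1/(z-1)^d$ is bounded on $i\R$. The
Phragm\'en--Lindel\"of principle for a half-plane needs the growth bound only along a
sequence of radii. So this function is bounded on $\Re z\leq0$. Together with (b),
this shows that $\delta_1$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, part 1]
Apply Proposition~\ref{prop:pairs} to the pairs $(F_{h_1},F_{h_2})$. The quotient
$\mu$ is a fixed M\"obius transform of $m$, with poles $Z_{h_1}$ and zeros $Z_{h_2}$.
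By \eqref{eq:masym}, $\tilde\mu/\mu\to1$ as $z\to+\infty$ for any two balls. If this
ratio is the exponential of a polynomial, it is therefore equal to $1$. Then
$\tilde m=m$, and the balls coincide.
\end{proof}

\subsection{Three boundary conditions}

Let $\mathcal E$ be the vector space of entire functions that are polynomially
bounded on $\Re z\geq0$ and tend to $0$ as $z\to+\infty$. Suppose that
$\delta,\epsilon\in\mathcal E$ and that $\delta+\epsilon^*$ is a polynomial. Then both
functions are polynomially bounded on $\C$, so $\delta=\epsilon=0$. Hence the
\emph{monomials} $e^{\delta+\epsilon^*}$ lie in pairwise distinct classes, and they
are linearly independent by Lemma~\ref{lem:borel}. If $\mathcal R$ denotes the linear
span of the $e^\delta$ with $\delta\in\mathcal E$, this means that
\begin{equation}\label{eq:tensor}
A\otimes B\mapsto AB^*\quad\text{is injective on }\mathcal R\otimes\mathcal R .
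\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}, part 2]
Let $q$ and $\tilde q$ share the three sets. Multiply the $F_{h_i}$ by non-zero
constants, depending only on $h_1,h_2,h_3$, to obtain functions $F_i$ with
$F_1+F_2+F_3=0$. Use the same constants for $\tilde q$, and put $e_i=\tilde F_i/F_i$.
By (a), $e_i\in\cU$. By (b) and \eqref{eq:masym}, $x_i=e_i/e_3$ has the form
$e^{\delta_i}$ with $\delta_i\in\mathcal E$.

Put $A=x_1-1$ and $B=x_2-1$. The two linear relations give $AF_1+BF_2=0$. If $A=0$
or $B=0$, then both vanish and $\tilde m=m$. Otherwise,
\[
\mu:=\frac{F_1}{F_2}=-\frac BA,\qquad
\tilde\mu:=\frac{\tilde F_1}{\tilde F_2}=-\frac{\tilde B}{\tilde A},\qquad
\text{where }\tilde A=x_2A,\ \tilde B=x_1B .
\]
The functions $A$ and $B$ are linearly independent, because $\mu$ is not constant.

By (J2), $\mu-\mu^*=\kappa z/(F_2F_2^*)$, and the same identity holds for $\tilde q$
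with the same $\kappa$. Thus $\mu-\mu^*=e_2e_2^*(\tilde\mu-\tilde\mu^*)$, that is,
\[
AB^*-BA^*=e_3e_3^*\,(\tilde A\tilde B^*-\tilde B\tilde A^*).
\]
Neither side is zero. Expand $AB^*-BA^*$ and $\tilde A\tilde B^*-\tilde B\tilde A^*$ in
distinct monomials. Each class contains at most one term from each side. By
Lemma~\ref{lem:borel}, every term on the left equals a term on the right. So
$e_3e_3^*=Ce^{\delta+\epsilon^*}$ for some $\delta,\epsilon\in\mathcal E$ and some
constant $C$. By \eqref{eq:tensor},
\[
A\otimes B-B\otimes A
=C\big(e^\delta\tilde A\otimes e^\epsilon\tilde B
-e^\delta\tilde B\otimes e^\epsilon\tilde A\big).
\]
This tensor has rank two, so $e^\delta\tilde A$ and $e^\delta\tilde B$ span the same
plane as $A$ and $B$. Hence $\tilde\mu$ is a M\"obius transform of $\mu$ with constant
coefficients, and so $\tilde m$ is such a transform of $m$. By \eqref{eq:masym}, the
latter transform is $w\mapsto w+o(1)$ as $w\to-\infty$, so it is the identity.
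\end{proof}

\subsection{Two balls with the same poles and zeros}

\begin{proof}[Proof of Theorem~\ref{thm:two}, part 3]
Let $a(z)=ze^{z^2}$. This function is real, odd and rapidly decreasing in every
vertical strip. Let $z_j$ be the zeros of the entire function $B=\sinh(a)/a$, that
is, the points where $a\in\pi i\Z\setminus\{0\}$. Each vertical strip contains
finitely many of them. None lies on $\R$, where $a$ is real, or on $i\R$, where
$|a|<1$. They are simple, because the critical points $\pm i/\sqrt2$ of $a$ lie on
$i\R$.

Put $c_j=i\operatorname{sgn}(\Re z_j\,\Im z_j)$ and
\[
\chi_0(z)=\sum_jc_j\frac{B(z)}{B'(z_j)(z-z_j)}\,e^{t_j(z-z_j)} .
\]
Here $t_j\in\R$ has the sign of $\Re z_j$, and $|t_j|$ is so large that the $j$-th
term is at most $2^{-j}$ in modulus on $|\Re z|\leq\frac12|\Re z_j|$. Then $\chi_0$ is
entire and bounded in each vertical strip, and $\chi_0(z_j)=c_j$. Let $\chi(z)$ be the
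mean of the four values $\chi_0(\pm z)$ and $\overline{\chi_0(\pm\bar z)}$. The function
$\chi$ has the same properties, and is real and even.

Define $b=a^2\chi/\pi$, which is real and even, and
\begin{equation}\label{eq:twins}
P=\frac{e^{-b}-e^{-a}}{\sinh a},\qquad
\tilde P=\frac{e^{a}-e^{b}}{\sinh a}=e^{a+b}P .
\end{equation}
Where $a=\pi ik$ with $k\in\Z$, we have $b=\pm\pi ik^2$, so $e^b=e^a$. All zeros of
$\sinh a$ are simple. Hence $P$ and $\tilde P$ are entire. They have the same zeros,
and they are distinct because $a+b=z+O(z^2)$. Both are real and equal $1+O(a)$ at
infinity in vertical strips. Moreover
\[
P+P^*=2,\qquad\tilde P+\tilde P^*=2 .
\]

In particular $\Re P=1$ on $i\R$. So $\ln P$ is holomorphic and rapidly decreasing in
some strip $|\Re z|\leq\varepsilon$. For $\Re z>-\varepsilon$, put
\[
F(z)=\exp\Big(\frac1{2\pi i}\int_{\Re w=-\varepsilon}\frac{\ln P(w)}{z-w}\dd w\Big),
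\]
and define $G$ in the same way from $P^*$. Cauchy's formula gives $P=FG^*$ in the
strip. This identity extends $F$ and $G$ to real entire functions. They have no zeros
in $\Re z\geq0$. In $\Re z<0$, their zeros are those of $P$ and $P^*$ respectively.
They have no common zero, since $FG^*+F^*G=2$.

The integrals give asymptotic expansions of $F$ and $G$ in
$\Re z\geq-\varepsilon/2$. The identity $P=FG^*$ extends these to every right
half-plane, so $F,G\in\cA$. It also shows that $F$ and $G$ have the same coefficient
of $z^{-1}$. Thus $G/F=1+O(z^{-2})$.

By Proposition~\ref{prop:synth}, $F$ is the Jost function of some $q\in\cQ$. By
\eqref{eq:wr} and $FG^*+F^*G=2$, the function $m+zG/F$ is even. It is holomorphic in
$\Re z\geq0$, and tends to $0$ there by \eqref{eq:masym}. So it vanishes, and
\[
m=-zG/F .
\]
Applying the same construction to $\tilde P$, we obtain $\tilde q\in\cQ$ such that
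$\tilde m=-z\tilde G/\tilde F$ has the same zeros and poles as $m$. If $\tilde q=q$,
then $\tilde F=F$ and $\tilde G=G$, so $\tilde P=P$, which is false.
\end{proof}

\subsection{Central potentials}

We use de Branges' uniqueness theorem (\cite{dB}, \cite[Chapter 5]{Rem}). Consider a
canonical system
\[
\mathsf JY'=-\zeta\mathsf H(t)Y,\qquad t>0,\qquad
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $\mathsf H\geq0$ is real and locally integrable on $[0,\infty)$, with
$\operatorname{tr}\mathsf H>0$ and $\int_0^\infty\operatorname{tr}\mathsf H=\infty$. For
non-real $\zeta$, its Weyl function is $Y_1(0)/Y_2(0)$, where $Y$ is the solution with
$\int_0^\infty\overline Y{}^T\mathsf HY<\infty$. The theorem states that this function
determines the system, once the system is parametrised by
$\int_0^t\operatorname{tr}\mathsf H$. It yields the following variant of Loeffel's
theorem \cite{Lo}.

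\begin{lemm}\label{lem:loeffel}
Let $V,\tilde V\in\cV$. If $\tilde\sigma=e^{2i\tau}\sigma$ for a constant $\tau\in\R$,
then $\tilde V=V$.
\end{lemm}

\begin{proof}
Define real vectors $u=(u_1,u_2)^T$ and $\tilde u$ by
\[
u_1+iu_2=f^+(\cdot,0),\qquad\tilde u_1+i\tilde u_2=e^{i\tau}\tilde f^+(\cdot,0).
\]
Each has Wronskian $1$, and its length tends to $1$ at infinity. Define $Y$ by
$\varphi=u\cdot Y$ and $\varphi'=u'\cdot Y$. Then \eqref{eq:radial} becomes
$Y'=\nu^2r^{-2}\mathsf Juu^TY$.

In the variable $t=1/r$, this is a canonical system with $\mathsf H=uu^T$ and
$\zeta=-\nu^2$. The matrix $\mathsf H$ is bounded near $t=0$. Also
$\int|u|^2r^{-2}\dd r=\infty$, because $\varphi(r,0)\sim\sqrt r$ is a combination of
$u_1$ and $u_2$. For $\Re\nu>0$ we have $\int|\varphi|^2r^{-2}\dd r<\infty$, and
$Y\to(\alpha+\beta,\,i(\alpha-\beta))^T$ as $r\to\infty$. The same holds for $\tilde V$,
with $e^{-i\tau}\tilde\alpha$ and $e^{i\tau}\tilde\beta$ in place of $\alpha$ and
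$\beta$. So the two systems have the same Weyl function.

By de Branges' theorem, there is an increasing $C^2$ diffeomorphism $s=s(r)$ of
$(0,\infty)$ such that
\[
\frac{s'}{s^2}\,\tilde u(s)\tilde u(s)^T=\frac1{r^2}\,u(r)u(r)^T,
\qquad\text{that is}\qquad
\tilde u(s(r))=\pm\frac{s}{r\sqrt{s'}}\,u(r).
\]
Taking Wronskians gives $s'=s^2/(r^2s')$, so $s=Cr$. Comparing lengths at infinity
gives $C=1$. Hence $\tilde u=\pm u$, and $\tilde V=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
Since $V$ is real, $\alpha(\nu)=\overline{\beta(\bar\nu)}$. So the zeros of
$\alpha/\beta$ are the complex conjugates of its poles. Potentials with the same Regge
poles therefore give Jost pairs $(\beta,\alpha)$ to which
Proposition~\ref{prop:pairs} applies. Among any three such potentials, two satisfy
$\tilde\sigma=e^\delta\sigma$ with $\delta$ a polynomial. The same holds for any two
such potentials if one of them is moderate.

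By Lemma~\ref{lem:phase}, $\delta(\nu)$ is purely imaginary for $\nu>0$ and is
$O(\sqrt\nu)$ as $\nu\to+\infty$. So $\delta$ is an imaginary constant, and
Lemma~\ref{lem:loeffel} gives $\tilde V=V$.
\end{proof}

\end{document}
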